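\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Bb}{\overline{B}}
\numberwithin{equation}{section}

\begin{document}

\title{On the expanding maps that occur on hyperbolic Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic uniformly quasiregular (UQR) map acts on its Julia set as an expanding covering. We study which expanding coverings $T:X\to X$ arise in this way, when one may choose the dimension of the sphere and pass to an iterate. If $X$ has topological dimension at most one, we show that $T$ arises in some $\S^N$ with $N\geq 3$ if and only if its transfer operator is locally nilpotent on reduced \v{C}ech cohomology. In particular, the Menger curve is the Julia set of a hyperbolic UQR map. For continua of any dimension, the same condition characterizes the expanding coverings that occur on a component of a non-separating hyperbolic Julia set whose components form a null family.
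\end{abstract}

\maketitle

\section{Introduction}

David and Semmes \cite{DS} gave a metric description of the quasisymmetric copies of the middle-third Cantor set. Fletcher and Vellis \cite{FV} found that this class of sets also has a dynamical description. Every totally disconnected Julia set of a hyperbolic uniformly quasiregular (UQR) map belongs to it, and every subset of $\S^n$ in the class is the Julia set of a hyperbolic UQR map of $\S^{n+1}$. Thus the totally disconnected hyperbolic Julia sets are understood once the dimension of the sphere is allowed to grow.

Much less is known about other Julia sets in dimensions three and higher. The conformal trap method of Iwaniec and Martin \cite{IM} produces Cantor sets, including wild ones \cite{FW,FSV}; see also \cite{Ni}. In that method the map is M\"obius on each component of a neighbourhood of the Julia set, so it cannot restrict to a non-trivial covering of a connected Julia set. The other main source of examples is Mayer's construction of Latt\`es and power-type maps \cite{Ma}. Examples with infinitely many Fatou components were found only recently \cite{MP,FM}, and Meyer and M\"unch \cite{MM} have studied extensions of rational maps to three dimensions. It is shown in \cite{Q} that line segments are Julia sets in higher dimensions and that quasicircles are not. As far as we know, no hyperbolic UQR map of $\S^n$, $n\geq3$, with a connected Julia set has appeared in the literature.

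In this paper we ask which compact spaces, with which dynamics, occur as hyperbolic Julia sets. By an \emph{expanding covering} we mean a positively expansive covering map $T:X\to X$ of a compact metric space, of constant degree $D\geq 2$. The restriction of a hyperbolic UQR map to its Julia set is always of this kind. Summation over the fibres of $T$ defines the \emph{transfer} $T_!$ on the \v{C}ech cohomology $H^\ell(X)$ with integer coefficients. We say that \emph{the transfer of $T$ is nilpotent} if every class of positive degree is sent to zero, and every class of degree zero is sent to a constant, by some power of $T_!$.

Our first result is a complete answer in dimension at most one.

\begin{theorem}\label{thm:one}
Let $T:X\to X$ be an expanding covering, where $X$ has topological dimension at most one. The following are equivalent.
\begin{enumerate}[(i)]
\item The transfer of $T$ is nilpotent.
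\item For some $N\geq 3$, an iterate of $T$ is topologically conjugate to $f|_{J(f)}$, where $f:\S^N\to\S^N$ is a hyperbolic UQR map.
\item The statement in (ii) holds for all sufficiently large $N$.
\end{enumerate}
\end{theorem}

For connected $X$, condition (i) says that for every continuous $\varphi:X\to\S^1$ there is a $k$ such that $y\mapsto\prod_{T^k(x)=y}\varphi(x)$ is null-homotopic. If $T$ multiplies small distances by a constant factor, then the conjugacy that we construct is quasisymmetric; see Remark \ref{rem:qs}.

\begin{corollary}\label{cor:examples}
\begin{enumerate}[(i)]
\item For all sufficiently large $N$, there is a hyperbolic UQR map of $\S^N$ whose Julia set is homeomorphic to the Menger curve.
\item Let $R$ be a hyperbolic rational map. Then $R|_{J(R)}$ satisfies the conditions of Theorem \ref{thm:one} if and only if $R$ has exactly one periodic Fatou component.
\end{enumerate}
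\end{corollary}

So the dynamics of $z^2$ and of $z^2-1$ does not occur on a hyperbolic Julia set in any dimension $N\geq 3$. On the other hand, the Sierpi\'nski carpets and the Cantor sets of circles in \cite{DLU} do occur, with their dynamics, in all large dimensions.

The next result shows that the transfer governs the components of Julia sets in every dimension. A collection of sets is a \emph{null family} if, for each $\delta>0$, only finitely many of them have diameter greater than $\delta$.

\begin{theorem}\label{thm:all}
Let $T:X\to X$ be an expanding covering of a continuum. The following are equivalent.
\begin{enumerate}[(i)]
\item The transfer of $T$ is nilpotent.
\item There is a hyperbolic UQR map $f$ of some $\S^N$ such that $F(f)$ is connected, the components of $J(f)$ form a null family, and the restriction of $f$ to some invariant component of $J(f)$ is topologically conjugate to an iterate of $T$.
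\end{enumerate}
\end{theorem}

Products of the Menger system in Corollary \ref{cor:examples} satisfy (i), by the K\"unneth formula, and give examples of every positive dimension. If $X$ is a closed manifold, then $T_!$ is onto in the top degree and (i) fails. In particular, no closed manifold of positive dimension and codimension at least two is a hyperbolic Julia set; for circles, compare \cite{Q}. The Cantor sets of circles above show that the null family condition cannot be dropped from (ii).

The reason for these purely topological answers is that, in high codimension, uniform quasiregularity imposes no restriction on the dynamics. The following theorem makes this precise. Nothing is assumed in it about the distortion of the iterates of $g$. Maps of bounded length distortion (BLD) are recalled in Section \ref{sec:prelims}.

\begin{theorem}\label{thm:stable}
Let $g:\S^d\to\S^d$ be a BLD map of degree at least two, let $B$ be a closed round ball, and let $V\subset\inte B$ be a compact set with $g^{-1}(B)\subset\inte V$. Suppose that $g$ is a $C^1$ local diffeomorphism near $g^{-1}(V)$ and is positively expansive on $J=\bigcap_{j\geq0}g^{-j}(V)$. Then for all sufficiently large $N$, an iterate of $g|_J$ is topologically conjugate to $f|_{J(f)}$, where $f:\S^N\to\S^N$ is a hyperbolic UQR map with connected Fatou set.
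\end{theorem}

We get around Liouville's theorem by asking the map to be conformal only \emph{on} the Julia set, and not near it. We embed $X$ as a snowflake, by a dynamical version of Assouad's construction \cite{As}. On a snowflake there are many functions with zero derivative, as in Whitney's example \cite{Wh}, and this lets us extend $T$ to a $C^{1,1}$ map whose derivative on $X$ is a fixed similarity. The other borrowed ideas are the conformal trap \cite{IM}, Klee's trick of composing shears \cite{Kl}, and Alexander's device of mapping a simplex onto the complement of a simplex \cite{Al}. For the general theory of expanding coverings and their models, see \cite{HP,IS,Ne}.

We do not attempt to optimize $N$, and we do not prescribe the embedding of $X$ as is done for Cantor sets in \cite{FV}. We also do not know whether the additional components in Theorem \ref{thm:all} can be avoided when $\dim X\geq 2$.

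Section \ref{sec:prelims} contains background material, and Section \ref{sec:obstruction} shows that nilpotence is necessary. Section \ref{sec:repellers} reduces the construction of UQR maps to a problem about branched coverings. Theorem \ref{thm:one} is proved in Section \ref{sec:proof1}, Theorems \ref{thm:stable} and \ref{thm:all} in Section \ref{sec:proof2}, and Corollary \ref{cor:examples} in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelims}

We write $\S^n=\R^n\cup\{\infty\}$, and $\Bb^n(r)$ for the closed ball of radius $r$ about the origin in $\R^n$. A map is $C^{1,1}$ if it has a Lipschitz derivative.

\subsection{Quasiregular maps}
A continuous map $f\in W^{1,n}_{\mathrm{loc}}$ is \emph{$K$-quasiregular} if $|f'(x)|^n\leq KJ_f(x)$ almost everywhere; see \cite{Ri}. We write $\mathcal B(f)$ for its branch set. A self-map of $\R^n$ or $\S^n$ is \emph{BLD} if it is Lipschitz and its Jacobian is bounded below by a positive constant almost everywhere. BLD maps are quasiregular, and compositions and Cartesian products of BLD maps are BLD. A proper quasiregular map of $\R^n$ extends to a quasiregular map of $\S^n$.

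We will use the \emph{disc theorem} \cite{Pa}: two sense-preserving $C^1$ embeddings of a closed $n$-ball in a connected oriented $n$-manifold without boundary differ by a compactly supported $C^1$ diffeomorphism.

\subsection{UQR mappings}
A non-injective map $f:\S^n\to\S^n$ is \emph{UQR} if all of its iterates are $K$-quasiregular for one $K$. The Fatou set $F(f)$ is the set of normality of the iterates, and the Julia set $J(f)$ is its complement. Following \cite{FV}, we call $f$ \emph{hyperbolic} if $J(f)$ is disjoint from the closure $\mathcal P(f)$ of the forward orbit of $\mathcal B(f)$.

The following version of the conformal trap requires conformality only at the points of the Julia set.

\begin{lemma}\label{lem:trap}
Let $f:\S^N\to\S^N$ be quasiregular of degree at least two, let $V\subset\R^N$ be compact, and let $\Omega$ be an open round ball of $\S^N$ whose closure misses $V$. Suppose that
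\begin{enumerate}[(i)]
\item $f^{-1}(V)\subset\inte V$ and $f(\S^N\setminus V)\subset\Omega$;
\item $f$ is M\"obius on $\overline\Omega$ and $f(\overline\Omega)\subset\Omega$;
\item $f$ is $C^{1,1}$ near $J=\bigcap_{j\geq0}f^{-j}(V)$, and at each point of $J$ its derivative is a similarity of ratio $\lambda>1$.
\end{enumerate}
Then $f$ is a hyperbolic UQR map and $J(f)=J$.
\end{lemma}

\begin{proof}
The set $J$ is compact and completely invariant. Fix $\lambda_0\in(1,\lambda)$. On balls of a fixed small radius centred on $J$, the branches of $f^{-1}$ are $\lambda_0^{-1}$-Lipschitz and carry $J$ into $J$. Hence $J$ has a neighbourhood $O$ in which $\dist(f(x),J)\geq\lambda_0\dist(x,J)$. By (iii) we may assume that the linear dilatation of $f'(x)$ is at most $1+C\dist(x,J)$ in $O$.

Choose $j$ with $f^{-j}(V)\subset O$. Any orbit stays in $f^{-j}(V)$ for an initial period, which may be empty or infinite, and enters $\Omega$ at most $j+1$ steps after leaving. During the initial period the distances to $J$ are bounded and grow at least geometrically, so the product of the dilatations is uniformly bounded. In $\Omega$ there is no distortion. Therefore $f$ is UQR.

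Outside $J$ the iterates converge locally uniformly to the fixed point in $\Omega$. At points of $J$ they are not equicontinuous, since $f$ is expanding near $J$. So $J(f)=J$. The branch set is compact and misses $J$, so its orbit stays in a compact subset of $F(f)$.
\end{proof}

\subsection{Expanding coverings and the transfer}
A map $T$ is \emph{positively expansive} if there is $\epsilon>0$ such that any two distinct points have forward images that are more than $\epsilon$ apart at some common time. By a theorem of Reddy \cite{Re}, there are then a compatible metric $d$ and constants $\epsilon>0$, $\Lambda>1$ with
\begin{equation}\label{eq:reddy}
d(T(x),T(y))\geq\Lambda\, d(x,y)\qquad\text{whenever } d(x,y)\leq\epsilon .
\end{equation}

If $f$ is a hyperbolic UQR map, then $f|_{J(f)}$ is an expanding covering, for the usual reason. All inverse branches of the iterates are defined on balls of a fixed radius centred on $J(f)$. They form a normal family whose limit functions are constant, and so they shrink these balls uniformly.

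Let $p:Y'\to Y$ be a finite covering of compact spaces, or the restriction of a non-constant quasiregular map of $\S^n$ to the full preimage of a closed set. Summing over fibres, with the local indices as weights, gives a sheaf homomorphism $p_*\Z\to\Z$. Since $p$ is closed with finite fibres, $H^\ell(Y')=H^\ell(Y;p_*\Z)$, and we obtain the \emph{transfer}
\[ p_!:H^\ell(Y')\to H^\ell(Y); \]
see \cite{Br}. It respects composition and commutes with pullback along maps into $Y$, in particular with restriction. It multiplies constants by the degree. The transfer of $T$ is nilpotent if and only if that of some iterate of $T$ is.

\section{The obstruction}\label{sec:obstruction}

In this section we prove that (ii) implies (i) in Theorems \ref{thm:one} and \ref{thm:all}.

\begin{proposition}\label{prop:obstruction}
Let $f:\S^n\to\S^n$ be a UQR map whose iterates converge locally uniformly on $F(f)$ to a single point of $F(f)$. Then the transfer of $f|_{J(f)}$ is nilpotent. This applies to every hyperbolic UQR map with connected Fatou set.
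\end{proposition}

\begin{proof}
Let $B\supset J(f)$ be the complement of a small open ball about the limit point. A class $\varphi\in H^\ell(J(f))$ extends to a closed neighbourhood $O$ of $J(f)$, and $f^{-k}(B)\subset O$ for large $k$. Then $f^k_!\varphi$ is the restriction to $J(f)$ of the transfer of a class on $f^{-k}(B)$, that is, of a class on $B$. Since $B$ is contractible, it is zero if $\ell\geq1$ and constant if $\ell=0$.

Now let $f$ be hyperbolic with $F(f)$ connected. By \cite[Proposition 4.9]{HMM}, $F(f)$ is an attracting or superattracting basin, a parabolic basin, or a rotation domain. It is not a rotation domain, because $f$ is not injective on it. It is not a parabolic basin, because it contains the non-empty compact forward invariant set $\mathcal P(f)$.
\end{proof}

\begin{corollary}\label{cor:component}
Let $f$ be a hyperbolic UQR map with connected Fatou set, and suppose that the components of $J(f)$ form a null family. If $X$ is an invariant component of $J(f)$, then the transfer of $f|_X$ is nilpotent.
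\end{corollary}

\begin{proof}
Let $\varphi\in H^\ell(X)$ with $\ell\geq1$, and extend it to a closed neighbourhood $O$ of $X$ in $J(f)$. A class of positive degree is locally zero, so there is $\delta>0$ such that $\varphi$ vanishes on all closed subsets of $O$ of diameter at most $\delta$. Choose an open and closed subset $J_0$ of $J(f)$ with $X\subset J_0\subset O$, containing no component of diameter greater than $\delta$ other than $X$. Extend $\varphi|_{J_0}$ by zero to $J(f)$. The resulting class vanishes on every component except $X$.

By Proposition \ref{prop:obstruction}, $f^k_!\varphi=0$ for some $k$. The set $f^{-k}(X)$ is a finite union of components of $J(f)$, so the restriction of $f^k_!\varphi$ to $X$ is $(f|_X)^k_!\varphi$.
\end{proof}

\section{Conformal repellers}\label{sec:repellers}

Throughout this section, $T:X\to X$ is an expanding covering of degree $D$. We first make $T$ conformal on $X$, and then give a topological criterion for completing it to a UQR map.

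\begin{lemma}\label{lem:snow}
There are an embedding of $X$ in some $\R^m$, a number $\lambda>1$, an orthogonal matrix $S$ and a $C^{1,1}$ map $F:\R^m\to\R^m$ such that
\[ F|_X=T\qquad\text{and}\qquad F'(x)=\lambda S\quad\text{for all }x\in X .\]
Moreover, there are compact $m$-manifolds with boundary $U=U_0\supset U_1\supset\cdots$ with $U_{j+1}\subset\inte U_j$, $U_{j+1}=U_1\cap F^{-1}(U_j)$ and $\bigcap_jU_j=X$. The map $F$ is an expanding local diffeomorphism near $U_1$, and $F:U_1\to U$ is a $D$-fold covering. If $X$ is connected, we can take $U$ connected.
\end{lemma}

\begin{proof}
Use the metric in \eqref{eq:reddy} and put $\lambda=\Lambda^{1/2}$. For $x\neq y$, let $n=n(x,y)$ be the first time at which $d(T^n(x),T^n(y))>\epsilon$. The distances to the points of a finite $\epsilon/4$-net, multiplied by $2/\epsilon$, are the coordinates of a Lipschitz map $u:X\to\R^s$ with $|u(x)-u(y)|\geq1$ whenever $d(x,y)>\epsilon$. By \eqref{eq:reddy},
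\begin{equation}\label{eq:u}
|u(T^j(x))-u(T^j(y))|\leq C\min\{1,\lambda^{2(j-n)}\}\qquad\text{for all } j\geq0 .
\end{equation}

Let $P$ be a large integer and write $\R^m=(\R^s)^P$. Regard $u$ as a map into the first factor, let $S$ permute the factors cyclically, and define
\[ W(x)=\sum_{j\geq0}\lambda^{-j}S^{-j}u(T^j(x)). \]
By \eqref{eq:u}, the $j$-th term of $W(x)-W(y)$ has norm at most $C\lambda^{-n}\lambda^{-|j-n|}$. The $n$-th term has norm at least $\lambda^{-n}$, and only terms with $j\equiv n \pmod P$ lie in the same factor. So if $P$ is large,
\begin{equation}\label{eq:W}
\tfrac12\lambda^{-n(x,y)}\leq|W(x)-W(y)|\leq C'\lambda^{-n(x,y)} .
\end{equation}
Thus $W$ is an embedding, and we identify $X$ with its image. Then \eqref{eq:u} and \eqref{eq:W} give
\[ |u(x)-u(y)|\leq 4C|x-y|^2\qquad\text{for all }x,y\in X. \]
By Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St}, a function with this property has a $C^{1,1}$ extension $\tilde u$ to $\R^m$ whose derivative vanishes on $X$. Since $W(T(x))=\lambda S(W(x)-u(x))$, the map $F=\lambda S(\id-\tilde u)$ has the required properties on $X$.

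Fix $\lambda_0\in(1,\lambda)$. On balls of a fixed small radius centred on $X$, the $D$ local inverses of $T$ extend to $\lambda_0^{-1}$-Lipschitz inverse branches of $F$, and these are consistent on overlaps. So $F$ restricts to a $D$-fold covering from a neighbourhood $O'$ of $X$ onto a neighbourhood $O$, with $\dist(y,X)\leq\lambda_0^{-1}\dist(F(y),X)$ on $O'$. For small $r$, choose a smooth compact $m$-manifold $U$ that lies in the $r$-neighbourhood of $X$ and whose interior contains the closed $r/\lambda_0$-neighbourhood. Let $U_{j+1}=O'\cap F^{-1}(U_j)$. If $X$ is connected, discard the components of $U$ that miss $X$.
\end{proof}

\begin{remark}\label{rem:qs}
If $T$ multiplies small distances by exactly $\Lambda$, then $d(x,y)$ is comparable to $\Lambda^{-n(x,y)}$. By \eqref{eq:W}, $|W(x)-W(y)|$ is then comparable to $d(x,y)^{1/2}$, so $W$ is quasisymmetric.
\end{remark}

We keep the notation of Lemma \ref{lem:snow} from now on, and write $F^k_!$ for the transfer of the covering $F^k:U_k\to U$.

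\begin{lemma}\label{lem:nil}
Suppose that the transfer of $T$ is nilpotent, and let $\varphi\in H^\ell(U_i)$. Then for all large $k$, the class $F^k_!(\varphi|_{U_k})\in H^\ell(U)$ is zero if $\ell\geq1$, and is a constant divisible by $D$ if $\ell=0$.
\end{lemma}

\begin{proof}
Choose $k_0\geq i$ such that $T^{k_0}_!(\varphi|_X)=c$, where $c$ is a constant if $\ell=0$ and $c=0$ otherwise. The class $\psi=F^{k_0}_!(\varphi|_{U_{k_0}})$ equals $c$ on $X$, and hence on $U_t$ for all large $t$, by the continuity of \v{C}ech cohomology. Therefore $F^{k_0+t}_!(\varphi|_{U_{k_0+t}})=F^t_!(\psi|_{U_t})=D^tc$.
\end{proof}

The next lemma is a $C^1$ form of the uniqueness of tubular neighbourhoods.

\begin{lemma}\label{lem:tube}
Let $O\subset\R^m$ be open and $C\subset O$ compact. Let $\Psi$ be a $C^1$ diffeomorphism between neighbourhoods of $O\times\{0\}$ in $\R^m\times\R^e$ that fixes $O\times\{0\}$ pointwise. Suppose that its normal derivative $O\to GL(e,\R)$ is homotopic to the constant map $I$. Then $\Psi$ agrees near $C\times\{0\}$ with a $C^1$ diffeomorphism that fixes $\R^m\times\{0\}$ pointwise and has compact support in $O\times\Bb^e(1/2)$.
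\end{lemma}

\begin{proof}
Let $C'\subset O$ be a compact neighbourhood of $C$. Suppose first that $\Psi'$ is close to $I$ along $C'\times\{0\}$. Take bump functions $\chi_1$ and $\chi_2$, equal to $1$ near $C$ and near $0$ respectively, with $\chi_1$ supported in $C'$. For small $\delta$, the map $\id+\chi_1(y)\chi_2(|w|/\delta)(\Psi-\id)$ is $C^1$-close to the identity and has the required properties.

In general, $\Psi'(y,0)$ is joined to $I$ by a path of invertible matrix fields of the form $\left(\begin{smallmatrix}I&b(y)\\0&A(y)\end{smallmatrix}\right)$. Approximate finitely many closely spaced fields on this path by smooth ones, and let $L_0=\id,L_1,\dots,L_t$ be the corresponding germs $(y,w)\mapsto(y+b(y)w,A(y)w)$. Then $\Psi=(L_0^{-1}L_1)\cdots(L_{t-1}^{-1}L_t)(L_t^{-1}\Psi)$, and the first case applies to each factor.
\end{proof}

We now come to the criterion. Conditions (a) and (b) say that, near $X$, the covering $F^k$ is induced from a branched covering of Euclidean space. Condition (c) will force all points outside $X$ into a trap.

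\begin{proposition}\label{prop:main}
Let $j\geq0$ and $k\geq2$. Suppose that there are
\begin{enumerate}[(a)]
\item a proper BLD map $g:\R^d\to\R^d$ of degree $D^k$ and a continuous map $q:\R^m\to\R^d$, such that $g$ is a $C^1$ local diffeomorphism near $g^{-1}(q(U_j))$;
\item a continuous map $\zeta:U_{j+k}\to\R^d$ that is injective on each fibre of $F^k$ and satisfies $g\circ\zeta=q\circ F^k$;
\item a continuous map $\iota$ from $Z=\{(z,v)\in\R^d\times\R^m:g(z)=q(v)\}$ to $\inte U_{j+1}$, such that $\iota\circ(\zeta,F^k)$ is homotopic to the inclusion $U_{j+k}\to\inte U_{j+1}$.
\end{enumerate}
Then for every $N\geq2m+d$ there is a hyperbolic UQR map $f:\S^N\to\S^N$ such that $J(f)=X\times\{0\}$ and $f(x,0)=(T^k(x),0)$ for $x\in X$.
\end{proposition}

\begin{proof}
Replacing $g$ by $g\times\id$, we may assume that $N=m+e$, where $e=d+m$. Write points of $\R^N$ as $(y,w)$ with $y\in\R^m$ and $w=(z,v)\in\R^d\times\R^m$. Put
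\[ V=U_{j+1}\times\Bb^e(1),\qquad U'=U_{j+k+1}. \]
Choose $r$ so that $U\times\Bb^e(1)\subset\inte\Bb^N(r/2)$, and let $\Delta=\Bb^m(r)$. For $A\subset\R^m$, let $Z_A$ be the set of $(z,v)\in Z$ with $v\in A$. Counting points in fibres shows that $\xi=(\zeta,F^k)$ is a homeomorphism of $U_{j+k}$ onto $Z_{U_j}$.

\emph{Step 1: smoothing the data.} The set $Z_\Delta$ is compact, and $\iota$ extends to a neighbourhood of it. So (a)--(c) persist over $\Delta$ if we replace $q$ by a smooth compactly supported map that is close to $q$ on $\Delta$, and $\zeta$ by the nearby solution of $g\circ\zeta=q\circ F^k$. This equation now defines $\zeta$, and hence $\xi$, as a $C^1$ map near $U_{j+k}$. Extend $\xi$ from a neighbourhood of $U_{j+k}$ to a compactly supported $C^1$ map $\R^m\to\R^e$.

The local inverse branches of $F^k$, applied to the coordinate $v$, fit together to a $C^1$ map $\iota_0$ defined near $Z_{U_j}$, with $\iota_0\circ\xi=\id$ near $U_{j+k}$. By (c) and Borsuk's homotopy extension theorem, $\iota_0|_{Z_{U_j}}$ extends to a map $Z_\Delta\to\inte U_{j+1}$. After extending and smoothing it, we may assume that $\iota:\R^e\to\R^m$ is $C^1$ with compact support, that $\iota=\iota_0$ near $Z_{U_j}$, and that $\iota(Z_\Delta)\subset\inte U_{j+1}$.

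\emph{Step 2: a branched covering.} For a large constant $R$, define
\[ \sigma_1(y,w)=(y,Rw+\xi(y)),\qquad \sigma_2(y,w)=(y-\iota(w),w), \]
\[ G(y,(z,v))=\big(v,(g(z)-q(v),y)\big), \]
and let $f_1=G\circ\sigma_2\circ\sigma_1$. The maps $\sigma_1$ and $\sigma_2$ are bi-Lipschitz $C^1$ diffeomorphisms. After a reflection in the last coordinate if necessary, $f_1$ is a proper BLD map of degree $D^k$. It is a $C^1$ local diffeomorphism near $U_{j+k}\times\{0\}$, and $f_1(y,0)=(F^k(y),0)$ for $y$ near $U_{j+k}$.

A point $(y,w)$ is mapped into $\Delta\times\{0\}$ exactly when $w'=Rw+\xi(y)$ lies in $Z_\Delta$ and $y=\iota(w')$. In that case $y\in\inte U_{j+1}$, and $|w|<1$ if $R$ is large. If moreover $w'\in Z_{U_{j+1}}$, then $w'=\xi(y')$ for some $y'\in U'$, so $y=y'$ and $w=0$. Therefore
\begin{equation}\label{eq:preimages}
f_1^{-1}(\Delta\times\{0\})\subset\inte V,\qquad f_1^{-1}(U_{j+1}\times\{0\})=U'\times\{0\}.
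\end{equation}

\emph{Step 3: the normal directions.} Choose a smooth map $\rho:U_{j+k}\to O(e)$ that is homotopic in $GL(e,\R)$ to the normal derivative of $f_1$ along $U_{j+k}\times\{0\}$. Put $\Phi(y,w)=(F^k(y),\rho(y)w)$. Apply Lemma \ref{lem:tube}, with $O=\inte U_{j+k}$ and $C=U'$, to the branch of $f_1^{-1}\circ\Phi$ that fixes $O\times\{0\}$. Precomposing $f_1$ with the resulting diffeomorphism, which is supported in $\inte V$, gives a map $f_2$ that equals $\Phi$ near $U'\times\{0\}$ and still satisfies \eqref{eq:preimages}.

Let $f_3$ be $f_2$ followed by $(y,w)\mapsto(y,Mw)$, where $M>\lambda^k$. Since $f_2$ is proper, \eqref{eq:preimages} shows that for large $M$,
\begin{equation}\label{eq:preimages2}
f_3^{-1}(\Bb^N(r))\subset\inte V,\qquad f_3^{-1}(V)=U'\times\Bb^e(1/M),
\end{equation}
and that $f_3(y,w)=(F^k(y),M\rho(y)w)$ on the second set.

Next we reduce the rate of expansion in $w$. Let
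\[ s(y,t)=1-(1-\lambda^k/M)\chi_1(y)\chi_2(t), \]
where $\chi_1,\chi_2$ are smooth with values in $[0,1]$. Here $\chi_1$ is supported in $\inte U'$ and equals $1$ near $X$, while $\chi_2$ is non-increasing, is supported in $[0,1/M)$ and equals $1$ near $0$. Then $(y,w)\mapsto(y,s(y,|w|)w)$ is a diffeomorphism supported in $f_3^{-1}(V)$. Let $f_4$ be the precomposition of $f_3$ with it. The map $f_4$ satisfies \eqref{eq:preimages2}. On $f_4^{-1}(V)$ it acts on $y$ by $F^k$ and multiplies $|w|$ by at least $\lambda^k$. Hence $\bigcap_if_4^{-i}(V)=X\times\{0\}$. Near this set,
\[ f_4(y,w)=(F^k(y),\lambda^k\rho(y)w). \]
This map is $C^{1,1}$, and its derivative at each point of $X\times\{0\}$ is a similarity of ratio $\lambda^k$.

\emph{Step 4: the trap.} Extend $f_4$ to $\S^N$ and let $\Omega=\S^N\setminus\Bb^N(r)$. By \eqref{eq:preimages2}, $f_4(\S^N\setminus V)\subset\Omega$. The set of points at which $f_4$ is a $C^1$ local diffeomorphism is unbounded, by the formula for $G$; pick such a point $x_0\in\Omega\cap\R^N$. Let $\mu$ be a sense-preserving M\"obius map that sends $\overline\Omega$ onto a very small ball about $f_4(x_0)$. Composing $\mu$ with the local inverse of $f_4$ at $x_0$ gives a sense-preserving $C^1$ embedding of $\overline\Omega$ in $\Omega$. By the disc theorem, it extends to a $C^1$ diffeomorphism $\theta$ of $\S^N$ that is the identity on $\Bb^N(r/2)$.

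The map $f=f_4\circ\theta$ equals $f_4$ on $V$, equals $\mu$ on $\overline\Omega$, and sends $\S^N\setminus V$ into $\Omega$. Lemma \ref{lem:trap} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:proof1}

A set of dimension at most one does not separate $\S^N$ when $N\geq3$. So (ii) implies (i) by Proposition \ref{prop:obstruction}. Clearly (iii) implies (ii). We assume (i) and verify the hypotheses of Proposition \ref{prop:main}, with $g$ a branched covering of the plane. The following lemma is where nilpotence enters.

\begin{lemma}\label{lem:graphs}
Let $\widetilde\Gamma\to\Gamma$ be a covering of finite graphs of degree $n$, and let $\kappa:\widetilde\Gamma\to\Gamma'$ be a map to a finite graph. Suppose that
\begin{enumerate}[(i)]
\item for each component of $\Gamma'$, the number of points of a fibre that $\kappa$ sends into it is independent of the fibre and is not $1$;
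\item for each loop in $\Gamma$, the image under $\kappa$ of the sum of its lifts is null-homologous.
\end{enumerate}
Then there are a proper BLD map $g:\C\to\C$ of degree $n$, which is a smooth local diffeomorphism outside its finite branch set, a finite contractible complex $Y\supset\Gamma$, and a map $q_Y:Y\to\C$ with the following properties. The set $q_Y(\Gamma)$ contains no branch value of $g$. The part of $Z_Y=\{(z,y)\in\C\times Y:g(z)=q_Y(y)\}$ over $\Gamma$ is isomorphic to $\widetilde\Gamma$ as a covering. The map $\kappa$ extends over $Z_Y$.
\end{lemma}

\begin{proof}
The components of $\Gamma'$ divide each fibre into \emph{blocks}, of sizes $n_1,\dots,n_s\geq2$. Join the components of $\Gamma$ by edges, without creating new loops. Extend the covering over the new edges by bijections that respect the blocks, and extend $\kappa$ over their lifts. So we may assume that $\Gamma$ is connected. Choose a maximal tree in $\Gamma$. Let $Y$ be obtained by attaching a disc along the embedded loop determined by each of the remaining edges.

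Number a fibre from $1$ to $n$ so that the blocks are intervals. By the Riemann existence theorem, there is a polynomial of degree $n$ with critical values $c_1,\dots,c_{n-1}$ whose monodromy around $c_i$, along a standard system of loops, is the transposition $(i\;\,i+1)$. Near each critical point, and near $\infty$, it is a power map in a suitable coordinate. Reparametrize the radius there to turn it into a winding map, and call the result $g$. This is a proper BLD map.

Let $\mathcal D\subset\C$ be an open topological disc that contains the base point and the standard loops around those $c_i$ for which $i$ and $i+1$ lie in the same block, and no other critical values. Then $g^{-1}(\mathcal D)$ has one component for each block. The monodromy group over $\mathcal D\setminus\{c_i\}$ consists of all permutations that preserve the blocks. Since $\pi_1(\Gamma)$ is free, there is a map $q_Y:\Gamma\to\mathcal D\setminus\{c_i\}$ that induces the given covering and respects the blocks.

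Extend $q_Y$ over each disc of $Y$ to a map into $\mathcal D$ that is transverse to the points $c_i$. As $\mathcal D$ is contractible, we may require that each of $t$ disjoint subdiscs is mapped homeomorphically onto a disc containing all the $c_i$ in $\mathcal D$, where $t\geq1$ is as large as we like. The part of $Z_Y$ over such a disc of $Y$ is a compact oriented surface with one component for each block. Its boundary does not depend on $t$. Since all $n_i\geq2$, the Riemann--Hurwitz formula shows that the genus of each component tends to infinity with $t$.

The map $\kappa$ sends the boundary of each such component into one component of $\Gamma'$. By (ii), the image is null-homologous there. So the product of the boundary loops, suitably based, is a product of commutators. Consequently $\kappa$ extends over the surface once the genus is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
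Let $O$ be any neighbourhood of $X$ in $\R^m$. Since $\dim X\leq1$, the inclusion $X\to O$ can be approximated by maps that factor through finite graphs. A map from $X$ to a graph extends to a neighbourhood of $X$. Hence for large $i$, the inclusion $U_i\to O$ factors through a finite graph up to homotopy. We use this twice, to obtain $j$, then $i$, and maps
\[ U_j\xrightarrow{\ \alpha\ }\Gamma\xrightarrow{\ \beta\ }U,\qquad\qquad U_i\xrightarrow{\ \alpha'\ }\Gamma'\xrightarrow{\ \beta'\ }\inte U_{j+1} \]
whose compositions are homotopic to the inclusions.

For $k\geq\max\{i,2\}$, let $\widetilde\Gamma\to\Gamma$ be the pullback of $F^k:U_k\to U$ by $\beta$, and let $\beta_k:\widetilde\Gamma\to U_k$ be the natural map. By homotopy lifting, $F^k:U_{j+k}\to U_j$ is isomorphic to the pullback of $\widetilde\Gamma$ by $\alpha$. This gives a map $\alpha_k:U_{j+k}\to\widetilde\Gamma$ over $\alpha$ such that $\beta_k\circ\alpha_k$ is homotopic in $U_k$ to the inclusion. Put $\kappa=\alpha'\circ\beta_k$. Then
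\begin{equation}\label{eq:homotopic}
\beta'\circ\kappa\circ\alpha_k\ \text{ is homotopic to the inclusion }\ U_{j+k}\to\inte U_{j+1}.
\end{equation}

Apply Lemma \ref{lem:nil} to the pullbacks by $\alpha'$ of the characteristic functions of the components of $\Gamma'$, and of a basis of $H^1(\Gamma')$. Then pull back by $\beta$. Since $H_1(\Gamma')$ is free, this shows that conditions (i) and (ii) of Lemma \ref{lem:graphs} hold for large $k$, with $n=D^k$.

Take $g$, $Y$, $q_Y$ and the extension $\kappa:Z_Y\to\Gamma'$ from that lemma. As $Y$ is a compact contractible polyhedron, $\alpha$ extends to a map $\alpha:\R^m\to Y$. Let $q=q_Y\circ\alpha$. Let $\zeta$ be the first coordinate of $\alpha_k$, regarded as a map into $Z_Y$, and let
\[ \iota(z,v)=\beta'\big(\kappa(z,\alpha(v))\big). \]
Conditions (a) and (b) of Proposition \ref{prop:main} hold by construction, and (c) is \eqref{eq:homotopic}. This proves (iii).
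\end{proof}

\section{Proofs of Theorems \ref{thm:stable} and \ref{thm:all}}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Put $V_i=g^{-i}(V)$. The maps $g:V_{i+1}\to V_i$ are coverings, and $g|_J$ is an expanding covering of degree $D=\deg g$. Apply Lemma \ref{lem:snow} to it. Let $h:X\to J$ be the resulting conjugacy, and extend $h$ to a continuous map $q:\R^m\to B$.

Choose $j$ large and let $\zeta_0=q|_{U_j}$, which takes values in $V$. The local inverse branches of $g$ give a map $\zeta_1:U_{j+1}\to V_1$ that extends $h$, satisfies $g\circ\zeta_1=\zeta_0\circ F$, and is injective on the fibres of $F$. Since $j$ is large, $\zeta_1$ is so close to $\zeta_0$ that the two are homotopic in $V$ relative to $X$.

Lifting this homotopy repeatedly, we get maps $\zeta_k:U_{j+k}\to V_k$ with $g\circ\zeta_k=\zeta_{k-1}\circ F$. Each $\zeta_k$ is injective on the fibres of $F$, and is homotopic to $\zeta_{k-1}|_{U_{j+k}}$ in $V_{k-1}$ relative to $X$. By induction, $g^k\circ\zeta_k=q\circ F^k$ and $\zeta_k$ is injective on the fibres of $F^k$.

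For some $i$, the map $h^{-1}$ extends to a map $\iota:V_i\to\inte U_{j+1}$. If $k>i$, then $g^{-k}(B)\subset V_i$, and $\iota\circ\zeta_k$ is homotopic to $\iota\circ\zeta_i|_{U_{j+k}}$. The latter map is the identity on $X$. So for large $k$ it is close to the inclusion, and hence homotopic to it in $\inte U_{j+1}$.

Finally, regard $\S^d$ as the unit sphere in $\R^{d+1}$. The cone map $tx\mapsto t\,g^k(x)$ is a proper BLD map of $\R^{d+1}$ of degree $D^k$. Together with $q$, $\zeta_k$ and $(z,v)\mapsto\iota(z)$, it satisfies the hypotheses of Proposition \ref{prop:main}. The resulting Julia set lies in a subspace of codimension at least two, so the Fatou set is connected.
\end{proof}

For Theorem \ref{thm:all} we need the following standard fact.

\begin{lemma}\label{lem:null}
Let $E$ be a simply connected finite complex. If $\phi:E\to E$ is nilpotent on reduced integral homology, then some iterate of $\phi$ is null-homotopic.
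\end{lemma}

\begin{proof}
By the universal coefficient theorem, some iterate $\psi$ of $\phi$ is zero on reduced cohomology with all coefficients. We may take $\psi$ to be cellular. If $\psi^t$ is null-homotopic on the $(i-1)$-skeleton, then the obstruction to its being null-homotopic on the $i$-skeleton is a class in $H^i(E;\pi_i(E))$. The obstruction for $\psi^t\circ\psi$ is the pullback of this class by $\psi$, which is zero. Now use induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Corollary \ref{cor:component}, (ii) implies (i). Assume (i). By Theorem \ref{thm:stable}, it is enough to construct a map $g$ as in that theorem such that the components of $J$ form a null family, one of them is $X$, and $g|_X$ is an iterate of $T$.

Take $F$ and a connected $U$ from Lemma \ref{lem:snow}. Let $d=2m+4$, and define $\Phi(y,w)=(F(y),\lambda\rho w)$ on $\R^m\times\R^{m+4}$. Here $\rho$ is a constant orthogonal matrix, chosen so that $\Phi$ is sense-preserving near $X=X\times\{0\}$. Put
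\[ V=U\times\Bb^{m+4}(1),\qquad V'=U_1\times\Bb^{m+4}(1/\lambda),\qquad E=\S^d\setminus\inte V . \]
Then $\Phi:V'\to V$ is a covering. By general position, $E$ is $(m+2)$-connected and the pair $(\S^d,E)$ is $(m+3)$-connected.

\emph{Step 1: a continuous extension.} Let $\pi:\S^d\to Q=\S^d/E$ be the quotient map. Extending $\pi\circ\Phi|_{V'}$ by the base point gives a map $c:\S^d\to Q$. The space $Q$ is $(m+3)$-connected and $H_d(Q)=\Z$ is generated by the image of the fundamental class of $\S^d$. By the rational Hurewicz theorem, the image of $\pi_d(\S^d)$ has finite index in $\pi_d(Q)$. Choose $s\geq1$ such that $s[c]$ lies in this image.

Take disjoint closed round balls $b_2,\dots,b_s\subset(\inte V)\setminus V'$, and sense-preserving contracting similarities $\tau_i$ with $\tau_i(V')\subset\inte b_i$. Let $V_1=V'\cup\bigcup_i\tau_i(V')$. Define a covering $\Phi_1:V_1\to V$ by $\Phi$ on $V'$ and by $\Phi\circ\tau_i^{-1}$ on $\tau_i(V')$. Extending $\pi\circ\Phi_1$ by the base point gives a map $c_1$ that represents $s[c]$.

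Replace $\pi$ by a fibration, with fibre $E'\supset E$. By the Blakers--Massey theorem \cite[Proposition 4.28]{Ha}, the inclusion $E\to E'$ is $d$-connected. By the choice of $s$, the map $c_1$ lifts to the total space. Since $V_1$ has the homotopy type of an $m$-complex and $E'$ is $(m+2)$-connected, any two lifts over $V_1$ are vertically homotopic. So we may assume that the lift equals $\Phi_1$ on $V_1$. It then maps $\S^d\setminus\inte V_1$ into $E'$ and $\partial V_1$ into $E$, and we can compress it into $E$ relative to $\partial V_1$. We obtain a continuous map $g_1:\S^d\to\S^d$ with
\[ g_1|_{V_1}=\Phi_1,\qquad g_1(\S^d\setminus\inte V_1)\subset E . \]

\emph{Step 2: contracting the exterior.} In particular $g_1(E)\subset E$. Since $V$ is connected, $E$ has no homology in degrees $d-1$ and above. For $1\leq\ell\leq d-1$, excision and Poincar\'e--Lefschetz duality give
\[ \widetilde H_{d-\ell-1}(E)\cong H_{d-\ell}(V,\partial V)\cong H^\ell(V) . \]
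Under these isomorphisms, $(g_1)_*$ becomes restriction to $V_1$ followed by the transfer of $\Phi_1$. The sets $\tau_i(V')$ contribute nothing, because they lie in balls contained in $V$. So $(g_1)_*$ is the map $\varphi\mapsto F_!(\varphi|_{U_1})$ on the finitely generated group $H^\ell(U)$, and this is nilpotent by Lemma \ref{lem:nil}. By Lemma \ref{lem:null}, $g_1^k:E\to E$ is null-homotopic for some $k$.

Let $V_k=\Phi_1^{-k}(V)$. Obtain $V^*$ from $V$ by removing a collar so thin that $V_1$ and the balls $b_i$ lie in $\inte V^*$. Choose an open round ball $\Omega$ with $\overline\Omega\subset\inte E$, and a sense-preserving M\"obius map $\mu$ that sends $E^*=\S^d\setminus\inte V^*$ into $\Omega$. Both $g_1^k$ and $\mu$ are null-homotopic as maps $E^*\to E$. By homotopy extension, there is a continuous map $g_2:\S^d\to\S^d$ with
\[ g_2|_{V_k}=\Phi_1^k,\qquad g_2|_{E^*}=\mu,\qquad g_2(C)\subset E,\quad\text{where } C=V^*\setminus\inte V_k . \]
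Outside $C$ it is a sense-preserving $C^1$ local diffeomorphism. Fix a compact set $V^-$ with $V^*\subset\inte V^-$ and $V^-\subset\inte V$. Fix also an open neighbourhood $O$ of $C$ with $\overline O\subset\inte V^-$ and $g_2(\overline O)\cap V^-=\emptyset$.

\emph{Step 3: a BLD map.} We modify $g_2$ in $O$. Regard the target as the unit sphere in $\R^{d+1}$, and take the standard triangulation of $\R^d$ scaled to a small mesh $\delta$. Perturb the values of $g_2$ at the vertices generically by $o(\delta)$, and let $a$ be their affine interpolation. Let $\chi$ be a smooth cut-off function that vanishes near $C$ and equals $1$ outside a compact subset of $O$. Define $g_3$ to be the radial projection of $\chi g_2+(1-\chi)a$ to the sphere.

For small $\delta$, the map $g_3$ is uniformly close to $g_2$, so $g_3(\overline O)\cap V^-=\emptyset$. Outside any fixed neighbourhood of $C$ its derivative is close to that of $g_2$. Each simplex on which $\chi=0$ is mapped by a bi-Lipschitz homeomorphism onto a small spherical simplex. Thus $g_3$ is Lipschitz, and its Jacobian is bounded below by a positive constant, except on finitely many simplices in $O$ on which it reverses orientation.

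Let $\sigma$ be one of these simplices and let $\sigma'=g_3(\sigma)$. Choose an open round ball $b\supset\sigma'$ whose closure misses $V^-$. A radial reflection in $\partial\sigma'$ is a sense-reversing, piecewise smooth, bi-Lipschitz map of $\sigma'$ onto $\S^d\setminus\inte\sigma'$ that fixes $\partial\sigma'$. Composing it with $g_3$ gives a sense-preserving bi-Lipschitz map
\[ P_\sigma:\sigma\to\S^d\setminus\inte\sigma' \]
that agrees with $g_3$ on $\partial\sigma$. Take a small closed round ball $b_\sigma\subset\inte\sigma$ on which $P_\sigma$ is a diffeomorphism. By the disc theorem in $\S^d\setminus\sigma'$, we may assume that $P_\sigma$ is a M\"obius map of $b_\sigma$ onto $\S^d\setminus b$. Then $P_\sigma^{-1}(V^-)\subset\inte b_\sigma$. If $b_\sigma$ is small enough, $P_\sigma$ expands Euclidean lengths by a factor of at least two on this set.

Replace $g_3$ by $P_\sigma$ on each such $\sigma$, and call the result $g$. This is a BLD map. With $B=\S^d\setminus\Omega$, we have $V^-\subset\inte B$ and $g^{-1}(B)\subset\inte V^-$. Moreover,
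\[ g^{-1}(V^-)=\Phi_1^{-k}(V^-)\cup\bigcup_\sigma P_\sigma^{-1}(V^-), \]
and near this set $g$ is a $C^1$ local diffeomorphism that expands Euclidean lengths by a definite factor. So Theorem \ref{thm:stable} applies to $g$, $B$ and $V^-$. Let $J=\bigcap_tg^{-t}(V^-)$.

\emph{Step 4: the components of $J$.} Let $V^\circ$ be the set of points of $\Phi_1^{-k}(V^-)$ whose first $k$ positions under $\Phi_1$ all lie in $V'$. It is open and closed in $g^{-1}(V^-)$, and $g=\Phi^k$ on it. The points whose $g$-orbit stays in $V^\circ$ are exactly the points of $X$. Hence $X$ is a component of $J$, and $g|_X=T^k$.

Every component of $g^{-1}(V^-)\setminus V^\circ$ lies in one of finitely many $C^1$ balls in $V^-$, namely the balls $b_\sigma$ and the lifts of the balls $b_i$ under fewer than $k$ iterates of $\Phi|_{V'}$. Each of these balls lifts homeomorphically under the covering $g^t:g^{-t}(V^-)\to V^-$. The diameters of the lifts tend to zero uniformly as $t\to\infty$.

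Given $\epsilon>0$, there is therefore a $t_0$ such that any component $Y$ of $J$ with diameter greater than $\epsilon$ has $g^t(Y)\subset V^\circ$ for all $t\geq t_0$. Then $g^{t_0}(Y)\subset X$, so $Y$ is one of the finitely many components of $g^{-t_0}(X)$. Thus the components of $J$ form a null family.
\end{proof}

\section{The Menger curve and rational Julia sets}\label{sec:examples}

For the Menger curve we use the limit space of a pair of maps between graphs, as in \cite{IS,Ne}.

\begin{proof}[Proof of Corollary \ref{cor:examples}(i)]
Let $K$ be a wedge of two oriented circles $a$ and $b$ of length one, with vertex $o$. Let $\pi:K'\to K$ be the six-fold covering with vertices $o^\pm,a^\pm,b^\pm$ and monodromy
\[ a\mapsto(o^+\,a^+)(o^-\,a^-)(b^+\,b^-),\qquad b\mapsto(o^+\,b^+)(o^-\,b^-)(a^+\,a^-). \]
We define a second map $\kappa:K'\to K$, with $\kappa(o^\pm)=o$. The preimage $\pi^{-1}(a)$ consists of three circles of length two. The map $\kappa$ wraps the first once around $a$ at constant speed, wraps the second once around $a$ in the opposite direction, and collapses the third to the midpoint of $b$. On $\pi^{-1}(b)$ we do the same with $a$ and $b$ exchanged. Then $\kappa$ is $\frac12$-Lipschitz, and it has two sections $s_\pm:K\to K'$ with disjoint images.

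Let $X$ be the space of sequences $(y_0,x_0,y_1,x_1,\dots)$ with $x_i\in K'$, $\kappa(x_i)=y_i$ and $\pi(x_i)=y_{i+1}$. Let $T$ delete the first two entries. This is a covering of degree six. If the entries $x_i$ of two sequences are close for all $i$, then their distance at least doubles at each step, so the sequences coincide. Hence $T$ is an expanding covering.

Let $K_j$ be the space of finite sequences that end with $y_j$. It covers $K$ by the map $y_j$, so it is a graph, and $X$ is the inverse limit of the $K_j$. Thus $\dim X\leq1$. Continuing a sequence with $s_+$ forever gives a section $e_j:K_j\to X$. Using $s_-$ instead gives a section with disjoint image. So the identity of $X$ can be approximated by pairs of maps with disjoint images, and $X$ has the disjoint arcs property.

Any $x\in K'$ can be joined to $s_+(\kappa(x))$ by a path of bounded length whose image under $\kappa$ is a null-homotopic loop. Indeed, from a point of $s_-(K)$ one goes to $a^-$, crosses to $a^+$ along a collapsed edge, and retraces the path in $s_+(K)$. From a point of a collapsed edge one slides along that edge.

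These paths lift to $K_{j+1}$. If $z_j\in K_j$ are the truncations of $z\in X$, we get a path in $X$ from $e_{j+1}(z_{j+1})$ to $e_j(z_j)$. Along it, the entry $x_i$ moves by $O(2^{i-j})$ for $i\leq j$. Concatenating these paths joins $z$ to $e_j(K_j)$ by a path whose diameter tends to zero uniformly as $j\to\infty$. It follows that $X$ is connected, and is a finite union of connected sets of arbitrarily small diameter. So $X$ is a one-dimensional Peano continuum with the disjoint arcs property. This characterizes the Menger curve \cite{An,Be}.

Every class in $H^1(X)$ comes from some $K_j$, and $T_!^j$ sends it to a class that comes from $K_0=K$. The operator $T_!$ kills such classes, because $\kappa$ maps the cycles $\pi^{-1}(a)$ and $\pi^{-1}(b)$ to null-homologous cycles. So the transfer of $T$ is nilpotent, and Theorem \ref{thm:one} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}(ii)]
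The set $J(R)$ is nowhere dense in $\S^2$, so it has dimension at most one. If $R$ has only one periodic Fatou component, then all orbits in $F(R)$ converge to one attracting fixed point. The transfer is then nilpotent by Proposition \ref{prop:obstruction}.

Otherwise, some iterate $R^k$ has attracting fixed points $p_1$ and $p_2$ in different Fatou components. Let $\varphi$ be a M\"obius map with its zero at $p_1$ and its pole at $p_2$. Since $J(R)$ separates $p_1$ from $p_2$, the map $\varphi:J(R)\to\C\setminus\{0\}$ defines a non-zero class in $H^1(J(R))$. The transfer of this class under $R^k$ is represented by the rational function $y\mapsto\prod_{R^k(x)=y}\varphi(x)$. This function has the same divisor as $\varphi$, so it is a constant multiple of $\varphi$. Hence the class is fixed by $R^k_!$, and the transfer is not nilpotent.
\end{proof}

\end{document}
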